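\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Computing Bend-Minimum Orthogonal Drawings\\
of All Plane 4-Graphs in $O(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{orthogonal drawing} of a plane graph of maximum degree four
represents every edge by a chain of axis-parallel segments, avoids crossings,
and respects the given embedding. It is an old question in Graph Drawing
whether a drawing with the fewest bends can be found in linear time. Linear
time is known for subcubic graphs and for series-parallel graphs, whereas the
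best bound for arbitrary $n$-vertex inputs has been $n\log^{O(1)}n$. We give
an exact Las Vegas algorithm with expected running time $O(n\log n)$ for all
plane 4-graphs. The algorithm maintains a solution together with a lower
bound. When the two differ by $\varepsilon n$, it replaces the graph by a
network that is smaller by a power of $\varepsilon$, and it optimizes over
this network in sublinear time. The logarithmic factor comes from
shortest-path computations inside pieces of the graph.
\end{abstract}

\section{Introduction}

A \emph{plane 4-graph} is a graph of maximum degree at most four, given with
a planar embedding and an external face. An \emph{orthogonal drawing} of it
realizes this embedding with edges made of horizontal and vertical segments,
and a \emph{bend} is a point where an edge changes direction.
Tamassia~\cite{T87} expressed bend minimization as a minimum-cost flow
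problem in a planar network and solved it in $O(n^2\log n)$ time. The bound
was lowered to $O(n^{7/4}\sqrt{\log n})$ by Garg and Tamassia~\cite{GT96} and
to $O(n^{3/2})$ by Cornelsen and Karrenbauer~\cite{CK12}. Interior-point
methods then gave $n\log^{O(1)}n$ expected time for planar flows~\cite{D22},
with an unspecified exponent, and $n^{1+o(1)}$ time for flows in general
graphs~\cite{C22,C24}.

Whether linear time suffices is a long-standing problem~\cite{B03}. It does
for subcubic graphs~\cite{RN02}. Didimo, Kaufmann, Liotta, and
Ortali~\cite{DKLO} proved that it does for series-parallel graphs, and they
asked about partial 2-trees and about triconnected graphs, the latter as a
route to the general case.

\head{Contribution.}
We show that a bend-minimum orthogonal drawing of \emph{every} plane 4-graph
can be computed in $O(n\log n)$ expected time (Theorem~\ref{th:main}). The
output is always optimal. We do not reach linear time, but only one
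logarithmic factor remains. For comparison, deciding whether \emph{zero} bends
suffice reduces to planar shortest paths with negative lengths~\cite{MN95}.
The bound for that problem stood at $O(n\log^2n/\log\log n)$~\cite{MW10} until
a very recent $O(n\log n)$-time algorithm~\cite{X26}. Thus minimization is now
as fast as that test.

The algorithm of~\cite{DKLO} summarizes each component by an interval of
spiralities. This is possible because a component has only two poles. In a
general plane graph a piece of size $\rho$ may have $\sqrt\rho$ boundary
vertices, so we summarize only its behavior near the current solution. We
work in stages, each of which divides the duality gap by a parameter $t$ in
$O(n\log t)$ time. There are three ingredients.

The first is a pair of sparse descriptions of a piece. One records the price
of a small change of the solution. The other records how far the solution can
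move at no price. Together they are accurate as long as little is paid inside
the piece.

The second is an amortization. We optimize over the sparse descriptions and
restore a piece as soon as the amount paid inside it stops being small. The
number of restored pieces is bounded in terms of the gap, not in terms of $n$.

The third is a localization. We optimize with the dynamic min-ratio cycle
structure of Chen et al.~\cite{C24}, whose $n^{o(1)}$ overhead is too large
for us. We run it only in regions of size $t^{O(1)}$, and we reconcile the
regions through a small planar graph.

Several techniques are borrowed. The analysis of a single descent step
follows the $\ell_1$ interior-point method of~\cite{C22}. Alternating local
and coarse steps is the idea of domain decomposition~\cite{TW05} and of
preconditioning by $j$-trees~\cite{M10}. The VC-dimension argument in
Lemma~\ref{le:emulator} is known~\cite{CEV07,LW24,KZ25}, as is the use of
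VC-dimension to compress distance information~\cite{DHV20}. The counting in
Lemma~\ref{le:darts} is a Clarkson-type sampling argument~\cite{GW01}.

Section~\ref{se:prelim} reduces bend minimization to transshipment and lists
the results that we use. Section~\ref{se:sparse} constructs the two sparse
descriptions. Section~\ref{se:overview} outlines a stage.
Section~\ref{se:model} builds the network of a stage, and
Section~\ref{se:opt} optimizes over it. Section~\ref{se:main} proves the main
result, and Section~\ref{se:open} lists open problems.

\section{Preliminaries}\label{se:prelim}

We use the word RAM with $\Theta(\log n)$-bit words, and we write
$z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. Real numbers are stored in fixed
point with $O(\log n)$ bits. Flow conservation is always kept exactly, and
all other estimates tolerate errors of $n^{-O(1)}$. We assume that the input
graph is connected, since components can be drawn independently.

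\head{Flows and Potentials.}
Every edge of a plane graph gives two opposite \emph{darts} $a$ and $\bar a$.
A \emph{flow} $y$ assigns numbers to darts with $y(\bar a)=-y(a)$. It
\emph{routes} $b$ if the net inflow at each vertex $v$ is $b(v)$. For a
\emph{potential} $\varphi$ on the vertices, let
$d\varphi(uv)=\varphi(v)-\varphi(u)$. Given dart lengths $\ell$, call
$\varphi$ \emph{feasible} if $d\varphi\le\ell$, and define
\[
\cost(y)=\sum_a\ell(a)y(a)^+,\qquad
\val(\varphi)=\sum_v b(v)\varphi(v)=\langle y,d\varphi\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ sums over one dart of each edge. For $y$
routing $b$ and $\varphi$ feasible,
\[
\gap(y,\varphi):=\cost(y)-\val(\varphi)
=\sum_a y(a)^+\bigl(\ell(a)-d\varphi(a)\bigr)\ge0 .
\]
A \emph{light instance} consists of a simple plane triangulation $Q$ with
$O(n)$ vertices, integer lengths in $[1,C]$ for a constant $C$, integer
demands $b$, and an integer flow of cost $O(n)$ routing $b$. The task is to
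find an integer flow of minimum cost routing $b$.

\begin{lemma}\label{le:reduction}
Bend minimization for an $n$-vertex plane 4-graph $G$ reduces in $O(n)$ time
to a light instance.
\end{lemma}
\begin{proof}
Tamassia's network~\cite{T87} has a node for each vertex and each face of
$G$. A vertex $v$ has demand $\deg(v)-4$. A face with $j$ corners has demand
$j-4$, or $j+4$ if it is external. Every corner gives an arc of length $0$
from its vertex to its face; the flow on it is the angle, counted in right
angles, minus one. Every edge of $G$ gives a dual edge of length $1$ in both
directions, whose flow counts bends. An optimal integer flow describes a
bend-minimum orthogonal representation, which can be drawn in time linear in
$n$ plus the number of bends~\cite{T87}. The network is plane, and its faces
have three sides.

Give length $3$ to the reverse of each corner arc. An optimal flow does not
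use such a dart. Indeed, a unit entering a vertex must leave it toward some
face, and it could reach that face along at most two dual edges instead. Now
change the lengths $0,3,1$ to $1,5,2$. This doubles every cost and adds the
constant $\sum_v(4-\deg(v))$. Subdivide each edge into three edges with the
same lengths, and triangulate with new edges of length $50$. A new edge is
longer than a walk around its face, so no optimal flow uses it.

For the initial flow, compute a straight-line drawing of $G$~\cite{CP95} and
split the directions into four half-open quadrants. Assign to each corner the
number of quadrant borders that it sweeps. These numbers sum to $4$ at a
vertex. Around a face they have the same sum as the true angles, because the
rounding errors at the two ends of each edge cancel. Subtracting one from each
gives a flow that routes the demands and has $O(1)$ units on every edge.
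\end{proof}

\head{Parts.}
A \emph{part} is a set of triangles of $Q$ that is connected through shared
edges. Its \emph{interior} edges are shared by two of its triangles, and its
other edges are \emph{boundary} edges. We regard a part as the surface
obtained by gluing its triangles along interior edges. This is a sphere with
\emph{holes}, bounded by disjoint simple cycles.

\begin{fact}[\cite{KMS13}]\label{f:div}
For every $r$, one can partition the triangles in $O(n)$ time into parts,
each with $O(r)$ triangles, $O(\sqrt r)$ boundary edges and $O(1)$ holes, and
with $O(n/\sqrt r)$ boundary edges in total.
\end{fact}

This is an \emph{$r$-division} with few holes, split into connected
components. The boundary sizes $k$ of its parts satisfy $\sum k^2=O(n)$.

\head{Algorithmic Tools.}
We use the following results.

\begin{fact}[\cite{K05,CCE13}]\label{f:mssp}
Given a plane digraph of size $m$ with nonnegative lengths, one can move a
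source around a face in $O(m\log m)$ total time, keeping its shortest-path
tree in a dynamic tree. Hence a distance query, or the addition of a number
along a shortest path, takes $O(\log m)$ time. The arcs of positive length on
such a path are listed in $O(\log m)$ time each.
\end{fact}

\begin{fact}[\cite{F19}]\label{f:spr}
Given a connected undirected graph of size $m$ with $k$ terminals, one can
compute in $O(m\log m)$ time a minor whose vertices are the terminals. Give
each of its edges the original distance between its ends as length. With
probability at least $1-1/k$, all terminal distances are preserved within a
factor $O(\log k)$.
\end{fact}

\begin{fact}[\cite{D22,BNW22}]\label{f:static}
For integer data bounded by $M$, planar minimum-cost flow and general
shortest paths with negative lengths can be solved on graphs of size $m$ in
$m\log^{O(1)}(mM)$ expected time.
\end{fact}

\begin{fact}[{\cite[Section 3]{C24}; see also \cite{KMPS26}}]\label{f:ds}
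Let a multigraph with $m$ edges have gradients $g_e$ and lengths $L_e>0$, and
fix $q,\beta\in(0,1)$. Suppose that $|g_e|$, $L_e^{\pm1}$, $1/q$, $1/\beta$
and the number of operations are polynomially bounded in $m$. For some
$\gamma=m^{o(1)}$, there is a deterministic data structure with
initialization time $m\gamma$ that maintains a flow $f$. In amortized time
$\gamma$ it can insert or delete an edge, change $g_e$ or $L_e$, read $f_e$,
or perform a \emph{step}. A step does one of the following.
\begin{itemize}
\item It certifies that $g\cdot\Delta\ge-\gamma q\|L\Delta\|_1$ for every
circulation $\Delta$.
\item It adds to $f$ a circulation $\Delta$ with $g\cdot\Delta=-q\beta$ and
$\|L\Delta\|_1\le\beta$. It then reports at most $\gamma$ edges (amortized),
including each edge whose flow has moved by more than $\beta/L_e$ since it was
last reported or updated.
\end{itemize}
\end{fact}

We also use the Hanani--Tutte theorem~\cite{T70}: in every drawing of $K_5$
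or $K_{3,3}$, two edges with no common end meet.

\section{Sparse Descriptions of a Part}\label{se:sparse}

In this section $10\le t\le r\le\rho$ and $\theta=1/t$. The first lemma will
describe prices. In a digraph with terminals, a \emph{route} is a walk between
terminals with no terminal in its interior.

\begin{lemma}\label{le:emulator}
Let $Z$ be a plane digraph of size $O(r)$ with integer costs in $[0,\rho^2]$
and distance function $d$. Suppose that $k=O(\sqrt r)$ terminals lie on $O(1)$
faces. There is a digraph on the terminals and new nodes, the \emph{emulator}
of $Z$, with nonnegative costs and expected size $O(k\,r^{2/5}t\log^3\rho)$,
such that:
\begin{enumerate}
\item[(i)] every arc lies on a route, and every route has $O(\log r)$ arcs;
\item[(ii)] a route from $u$ to $v$ exists exactly when $d(u,v)<\infty$, and
its cost lies between $(1-2\theta)d(u,v)$ and $(1-\theta)d(u,v)$.
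\end{enumerate}
The construction time is $O((|Z|+k^2)\log\rho)$ plus the size of the output.
\end{lemma}
\begin{proof}
Compute the terminal distances by Fact~\ref{f:mssp}. Let $\tilde d(u,v)$ be
$(1-\theta)d(u,v)$ rounded down to a power of $1+\theta$, leaving $0$ and
$\infty$ unchanged. The rounded value is determined by comparing $d(u,v)$ with
$O(t\log\rho)$ thresholds. Let $\Omega$ be the set of pairs (terminal,
threshold), and associate with each terminal $u$ the set
$S_u=\{(v,\tau)\in\Omega: d(u,v)\le\tau\}$.

These sets have VC-dimension at most $4$. Otherwise there are five elements
$(v_i,\tau_i)$ and, for each $\{i,j\}$, a terminal $u_{ij}$ whose set contains
exactly the $i$th and $j$th of them. Join $v_i$ to $v_j$ by the shortest paths
from $u_{ij}$ to these two vertices. By Hanani--Tutte, a path from some
$u_{ij}$ to $v_i$ meets a path from some $u_{i'j'}$ to $v_{i'}$, where
$\{i,j\}\cap\{i',j'\}=\emptyset$. Exchanging their final portions gives
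$d(u_{ij},v_{i'})+d(u_{i'j'},v_i)\le\tau_i+\tau_{i'}$. This contradicts the
choice of $u_{ij}$ or of $u_{i'j'}$.

Draw $s=\lceil r^{1/10}\rceil$ random elements of $\Omega$, and group the
terminals according to the trace of $S_u$ on the sample. By the Sauer--Shelah
lemma there are $O(s^4)=O(r^{2/5})$ groups. Two sets that differ in more than
$3|\Omega|\ln k/s$ elements have the same trace with probability at most
$k^{-3}$. Choose a representative in each group. In expectation, each row of
$\tilde d$ differs from its representative's row in
$O(r^{2/5}t\log^2\rho)$ columns, its \emph{exceptions}.

For each group build a balanced binary tree over the columns, with arcs of
cost zero directed away from the root. The leaf of column $v$ has an arc to
the terminal $v$, whose cost is the representative's entry if that is finite.
A terminal $u$ gets a direct arc of cost $\tilde d(u,v)$ for each finite
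exception $v$. It also gets arcs of cost zero to the $O(\log r)$ tree nodes
that cover each maximal interval of non-exceptional columns. Finally, discard
the arcs that lie on no route.
\end{proof}

The second lemma will describe capacities. Darts of length zero cost nothing
to keep, so only the others are counted.

\begin{lemma}\label{le:darts}
Let $B$ be a part of a $\rho$-division with $k$ boundary edges. Let its darts
have integer lengths $\lambda\in[0,2C+1]$, with distance function $d$. There
is a set $A$ of interior darts of positive length with the following property.
Call a dart \emph{tame} if it has length zero, lies on the boundary, or
belongs to $A$. Any two boundary vertices with $d(u,v)\le(2C+1)k$ are joined
by a path of tame darts of length at most $(1+\theta)d(u,v)$.

The expected size of $A$ is $O(t^2k\rho^{17/36})$. The expected time to find
it is $O((|B|+k^2+t^2k\rho^{17/36})\log\rho)$.
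\end{lemma}
\begin{proof}
Fact~\ref{f:mssp} fixes a shortest path for each ordered pair of boundary
vertices. To \emph{take} a pair is to add the positive interior darts of its
path to $A$. This adds at most $d(u,v)$ darts. Let $\Lambda=\rho^{1/36}$.

\smallskip\noindent\textsf{Distances above $\Lambda$.}
For each $D=2^j\Lambda\le(2C+1)k$, choose $O(tk/D+1)$ portals so that every
boundary vertex is within $\theta D/4$ of a portal along the boundary, in both
directions. Take all pairs of portals at distance at most $3D$. If
$D\le d(u,v)<2D$, the walk through the nearby portals is tame and has length
at most $d(u,v)+\theta D$. Over all $D$ we add
$O(t^2k^2/\Lambda+k)=O(t^2k\rho^{17/36})$ darts.

\smallskip\noindent\textsf{Distances between $1$ and $\Lambda$.}
Take a random set $S$ of these pairs, each independently with probability
$p=\rho^{-1/12}$. Then use Fact~\ref{f:mssp} to find the pairs whose distance
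is not yet realized exactly by tame darts, and take those as well.

Say that $(u,v)$ is \emph{implied} if $S$ contains pairs $(u,v')$ and $(u',v)$
whose paths meet, where $u'\ne u$, $v'\ne v$, and all four distances from
$\{u,u'\}$ to $\{v,v'\}$ are equal. Exchanging the final portions of the two
paths gives a shortest path from $u$ to $v$. So an implied pair is realized by
tame darts.

Fix a distance value. The members of $S$ that have this distance and are not
implied form a bipartite graph. By Hanani--Tutte it contains no $K_{3,3}$, so
it has $O(k^{5/3})$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem. Whether
a pair is implied is independent of whether it belongs to $S$. Hence the
expected number of pairs that are not implied is $O(\Lambda k^{5/3}/p)$. In
expectation we add
$O(\Lambda(pk^2+\Lambda k^{5/3}/p))=O(k\rho^{17/36})$ darts.
\end{proof}

\section{Bend-Minimization Algorithm: Overview}\label{se:overview}

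Fix a light instance. A \emph{pair} consists of an integer flow routing $b$
and a feasible integer potential. If its gap is less than $1$, the flow is
optimal. The given flow and the zero potential form a pair of gap $O(n)$. A
\emph{stage} improves a pair as follows.

\begin{lemma}\label{le:stage}
There is a constant $\kappa$ such that the following holds for every constant
$\alpha>0$ and for $(\log n)^\alpha\le t\le n$. Given a pair of gap at most
$\Gamma$, one can compute a pair of gap $O(\Gamma/t)$
\begin{enumerate}
\item[(a)] in $O(t^8n)$ expected time, if $\Gamma=\Theta(n)$;
\item[(b)] in $O(n\log t)$ expected time, if $\Gamma=n/t^\kappa\ge1$.
\end{enumerate}
\end{lemma}

Sections~\ref{se:model} and~\ref{se:opt} implement one stage. Let
$(y_0,\varphi_0)$ be the given pair. Since lengths are at least $1$, we have
$\|y_0\|_1=O(n)$.

\head{The Dual Network.}
The \emph{slack} $s(a)=\ell(a)-d\varphi_0(a)$ is an integer in $[0,2C]$, and
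$s(a)+s(\bar a)\ge2$. The dual network has the triangles as nodes. For each
dart $a$ with $s(a)>0$ it has a \emph{real arc} $a^*$, which crosses $a$ from
left to right and has capacity $s(a)$ and \emph{true cost} $-y_0(a)$. An arc
is \emph{negative}, \emph{free}, or \emph{costly} according to the sign of its
true cost. Summing capacity times absolute cost over the negative arcs gives
$\gap(y_0,\varphi_0)\le\Gamma$.

By planar duality, a circulation $f$ in this network determines a potential
$\psi$ with $d\psi(a)=f(a^*)-f(\bar a^*)$, where a missing arc carries zero.
The true cost of $f$ is $-\langle y_0,d\psi\rangle$. Conversely, a function
$p$ on the triangles determines a flow
$y_0(a)+p(\text{right of }a)-p(\text{left of }a)$ routing $b$. Every flow $y$
routing $b$ satisfies
\begin{equation}\label{eq:cost}
\cost(y)-\val(\varphi_0)=\sum_a s(a)\,y(a)^+ .
\end{equation}
Thus a stage must find a nearly optimal circulation and nearly optimal dual
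prices.

\head{Parameters.}
Let $\theta=1/t$, $r=t^{120}$ and $\rho=t^{5000}$. The number $N$ bounds the
size of the network over which we optimize. In case (a), $N=\Theta(n)$ with a
sufficiently large constant. In case (b), $N=n/t^{10}$. Let
$\mu=\theta\Gamma/N$.

Below, the exponent in $\rho^{O(1)}$ is always an absolute constant. Choose
$\kappa$ so large that in case (b)
\[
\Gamma\rho^{O(1)}\le N\qquad\text{and}\qquad\mu\rho^{O(1)}\le1
\]
for the finitely many exponents that occur. There are three tolerances:
$\sigma$, $\delta=C_0\sigma\log n$ with $C_0$ a large constant, and
$\delta'=\rho^{O(1)}\delta$. Choose $\sigma$ to be a constant power of
$\theta$ so small that
\[
n\delta'\rho^{O(1)}\le\theta\Gamma=\mu N .
\]
This is possible because $\log n\le t^{1/\alpha}$. Finally, let
$R=\sigma^{-100}$. All of $r$, $\rho$, $1/\sigma$ and $R$ are constant powers
of $t$. We may assume that $n$, and hence $t$, is large; in particular,
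$R^{o(1)}\le t$.

\section{The Model Network}\label{se:model}

We use three divisions, with parameters $R$, $\rho$ and $r$. Their parts are
called \emph{regions}, \emph{blocks} and \emph{cells}. The divisions need not
be nested.

\subsection{Regions and wires}

Distances $d_U$ in a region $U$ count edges. While a region has two holes at
distance less than its total boundary length, cut it along a shortest path
between its two closest holes. This merges the two holes and at most triples
the boundary length, so it happens $O(1)$ times per region. The edges of $Q$
that now lie on region boundaries form the \emph{skeleton}. There are
$O(n/\sqrt R)$ of them, and each has two copies. We assign the value of $y_0$
on a skeleton edge to one copy and zero to the other.

For each hole $h$ of $U$, apply Fact~\ref{f:spr} to $U$ with the vertices of
$h$ as terminals. Check the distortion with Fact~\ref{f:mssp} and Dijkstra's
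algorithm, and repeat until it is $O(\log R)$. The edges of the resulting
minor $M_h$ are the \emph{wires}. A wire $e$ has a fixed orientation, and its
length $D_e$ is the $d_U$-distance between its ends. All of this takes
$O(n\log R)$ expected time. If $R$ exceeds the size of $Q$, there is a single
region and there are no wires.

The minor $M_h$ is drawn outside $h$ and has all its vertices on $h$, so its
mirror image can be drawn inside $h$. Doing this for every hole of $U$ gives a
connected plane graph $Q_U$. Let $H_U$ be its dual network. It has the real
arcs of the darts of $U$, and one \emph{wire arc} crossing each wire from left
to right, whose flow may have either sign.

Let $W$ be the graph formed by all wires on the skeleton vertices. It has
$O(n/\sqrt R)$ edges. It is planar, because each face of each connected
component of the skeleton is bounded by exactly one hole $h$, and $M_h$ can be
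drawn in that face.

\subsection{Blocks and cells}

In case (a) every block is \emph{open}. In case (b) a block is initially open
if one of its edges lies on the skeleton, is crossed by a negative arc, or has
$|y_0|>\rho^2$. The other blocks are \emph{closed}. Each closed block lies in
one region.

For a closed block $B$, define $\lambda(a)=2C+1$ on boundary darts. On an
interior dart, let $\lambda(a)=s(a)$ if $a^*$ is free, and $\lambda(a)=0$ if
$a^*$ is costly or missing. Let $A_B$ be the set given by
Lemma~\ref{le:darts}.

A cell is \emph{compressed} if it lies in a closed block $B$ and none of its
interior edges carries a dart of $A_B$. Its terminals are its triangles
incident to its boundary edges. We replace the real arcs that cross its
interior edges by their emulator from Lemma~\ref{le:emulator}.

The resulting networks form the \emph{model}. Each arc $e$ other than a wire
arc has a \emph{model cost} $c_e$ and an interval $[l_e,u_e]$:
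\begin{itemize}
\item A real arc $a^*$ has interval $[0,s(a)]$. Its model cost is its true
cost, multiplied by $1-2\theta$ if the arc is costly.
\item An emulator arc has interval $[0,r]$ and the cost given by
Lemma~\ref{le:emulator}.
\end{itemize}

\begin{lemma}\label{le:size}
A model with at most $N/2$ arcs can be built in $O(n\log t)$ expected time.
\end{lemma}
\begin{proof}
Case (a) is immediate. In case (b) we count the arcs.
\begin{itemize}
\item Open blocks contribute $O(\rho(n/\sqrt R+\Gamma+n/\rho^2))$.
\item The sets $A_B$ have expected total size $O(t^2n\rho^{-1/36})$. The cells
that contain one of their darts, or a boundary edge of a block, contribute
$O(r(t^2n\rho^{-1/36}+n/\sqrt\rho))$.
\item Cell boundaries and wires contribute $O(n/\sqrt r)$.
\item Emulators contribute $O(nr^{-1/10}t\log^3\rho)$ in expectation.
\end{itemize}
Each term is $o(n/t^{10})$, so we may repeat the construction until the bound
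holds. The time follows from Lemmas~\ref{le:emulator} and~\ref{le:darts} and
from $\sum k^2=O(n)$.
\end{proof}

\subsection{Opening a block}

The \emph{inner arcs} of a block are its emulator arcs and the remaining real
arcs that cross its interior edges. Given a flow $f$, the \emph{mass} of a
closed block is $\sum c_e|f_e|$ over its inner arcs. The model drops most
capacities inside a closed block. The next lemma shows that this is harmless
while the mass is small.

\begin{lemma}\label{le:open}
Let $f$ be a circulation in the model of a region, with every $f_e$ within
$\delta$ of its interval. Let $B$ be a closed block of mass at most $\theta$.
Replace the inner arcs of $B$ by all real arcs $a^*$ that cross its interior
edges, with the enlarged intervals $[-\delta',(1+5\theta)s(a)+\delta']$. One
can give these arcs flows inside their intervals so that $f$ remains a
circulation and its model cost grows by at most $\delta'$. This takes
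$O(\log\rho)$ time per triangle and per emulator arc of $B$.
\end{lemma}
\begin{proof}
\textsf{Expanding the emulators.}
For each emulator arc add $\delta$ units on a route through it, decompose the
resulting nonnegative flow into routes, and subtract the additions again. This
writes the flow as a combination of routes whose negative coefficients sum to
$\rho^{O(1)}\delta$ in absolute value. Replace each route by a shortest path
in its cell, using Fact~\ref{f:mssp}, and call the result $\tilde f$.

The model cost of such a path is at most that of its route. So for some
$\delta_1=\rho^{O(1)}\delta$ we have $\tilde f\ge-\delta_1$ on $B$, and the
model cost grows by at most $\delta_1$. Let $z(a)=\tilde f(a^*)^+$ if $a$ is
interior and $a^*$ is costly, and let $z(a)=0$ otherwise. Costly arcs have
true cost at least $1$, so the bound on the mass gives
$\sum_az(a)\le2\theta$.

Expanding all emulators of the region in this way would give a circulation in
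$H_U$. Hence the flow $\tilde f$ on $B$ comes from a potential $\tilde\psi$ on
$B$. Every tame dart satisfies
\begin{equation}\label{eq:tame}
d\tilde\psi(a)\le\lambda(a)+z(a)+2\delta_1 .
\end{equation}
For boundary darts and darts of $A_B$ this holds because their arcs were kept
in the model with their capacities. For darts with $\lambda(a)=0$ it holds by
the definition of $z$.

\smallskip\noindent\textsf{Restoring the capacities.}
Give each interior dart the length
$\lambda'(a)=(1+5\theta)\lambda(a)+z(a)+2\delta_1$, and each boundary dart the
length $d\tilde\psi(a)$. We claim that no cycle is negative.

The boundary darts of a simple cycle have total length at least $-(2C+1)k$,
where $k$ is the number of boundary edges. So in a negative simple cycle,
every maximal interior subpath $\Pi$ has $\lambda'(\Pi)\le(2C+1)k$. Let $\Pi$
lead from $u$ to $v$. It suffices to prove that
$\tilde\psi(v)-\tilde\psi(u)\le\lambda'(\Pi)$, since the length of the cycle is
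then at least a telescoping sum.

If $\lambda(\Pi)=0$, sum~\eqref{eq:tame} along $\Pi$. Otherwise
$\lambda(\Pi)\ge1$. Sum~\eqref{eq:tame} along a simple tame path given by
Lemma~\ref{le:darts} to obtain
\[
\tilde\psi(v)-\tilde\psi(u)
\le(1+\theta)\lambda(\Pi)+2\theta+O(\rho\delta_1)
\le(1+5\theta)\lambda(\Pi)\le\lambda'(\Pi).
\]
This proves the claim.

Thus some potential $\psi$ has $d\psi\le\lambda'$ on interior darts and
$d\psi=d\tilde\psi$ on the boundary. To compute it, contract each hole,
adjusting the incident lengths by $\tilde\psi$. All negative darts are then
incident to $O(1)$ nodes, so $O(1)$ runs of Dijkstra's algorithm suffice.

For each interior edge choose the dart $a$ with $d\psi(a)\ge0$. Put
$d\psi(a)$ units on $a^*$ if that arc exists. Otherwise
$d\psi(a)\le2\delta_1$, and we put $-d\psi(a)$ units on $\bar a^*$. A costly
arc receives at most $z(a)+2\delta_1$ units. It exceeds no enlarged capacity,
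because $z(a)\le2\theta\le s(a)$. The statement follows with
$\delta'=\rho^{O(1)}\delta_1$.
\end{proof}

We call this operation \emph{opening} $B$. It never changes an arc that
crosses the boundary of a block.

\section{Optimizing the Model}\label{se:opt}

A \emph{state} consists of a circulation $f$ in the model of each region and a
potential $\xi$ on the skeleton vertices. Initially both are zero. The
\emph{load} of a wire is $w_e=f_e-d\xi(e)$. Loads measure how much a region
disagrees with $\xi$.

\subsection{The objective}

Define $P(z)=-\ln(1-z/\sigma)$ for $z\le0$ and $P(z)=e^{z/\sigma}-1$ for
$z\ge0$. We minimize $\Psi=\sum_eF_e$, where
\[
F_e=\frac{c_ef_e}{\mu}+P(l_e-f_e)+P(f_e-u_e)
\quad\text{for non-wire arcs},\qquad
F_e=\cosh\frac{w_e}{\sigma D_e}\quad\text{for wires}.
\]
Let $v_e$ be the distance from $f_e$ to $[l_e,u_e]$.

\begin{lemma}\label{le:bounds}
If the model has at most $N$ arcs, then
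\begin{equation}\label{eq:lower}
\sum_{c_e>0}\frac{c_ef_e^+}{\mu}
+\frac14\sum_{\rm non\text{-}wire}e^{v_e/\sigma}
+\sum_{\rm wires}F_e\ \le\ \Psi+O(tN).
\end{equation}
If moreover $\Psi\le2N$, then $v_e\le\delta$, $|w_e|\le\delta D_e$, and
$\sum c_e^+|f_e|=O(\Gamma)$.
\end{lemma}
\begin{proof}
The two $P$-terms of an arc sum to at least $e^{v_e/\sigma}/2-O(\log R)$.
Since $l_e\ge-\delta'$,
\[
c_ef_e\ge c_e^+f_e^+-c_e^-u_e-|c_e|(\delta'+v_e).
\]
The ratio $|c_e|/\mu$ is polynomial in $n$, so the choice of $\delta$ gives
$|c_e|v_e/\mu\le|c_e|\delta/\mu+e^{v_e/\sigma}/4$. Now sum over the arcs,
using $\sum c_e^-u_e\le\Gamma=\mu tN$ and
$\sum|c_e|\delta'\le n\rho^{O(1)}\delta'\le\mu N$. This
proves~\eqref{eq:lower}. The other statements follow by bounding its terms
separately.
\end{proof}

Give each arc the length
\[
L_e=\sqrt{F_e''}+c_e^+/\mu ,
\]
with $c_e=0$ for wires. The second term makes every change of mass count
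toward the length of a step.

Each $F_e''$ is continuous, and $|F_e'''|\le2(F_e'')^{3/2}$ wherever the third
derivative exists. This gives the following \emph{stability} property for
small $\beta$. If $f_e$ moves by $O(\beta/L_e)$, then $L_e$ changes by a factor
$1\pm O(\beta)$, and $F_e'$ changes by $O(\beta L_e)$.

Call a region \emph{stationary} if
$F'\cdot\Delta\ge-(\theta/2)\|L\Delta\|_1$ for every circulation $\Delta$ in
its model.

\subsection{Local and global steps}

The algorithm works in rounds. A round has a local phase, which makes every
region stationary, followed by a global phase.

\head{Local Phase.}
Each region keeps an instance of Fact~\ref{f:ds} across rounds, with
$q=\theta^2/4$ and $\beta=\theta^3$. It stores $F_e'$ and $L_e$ as the gradient
and length of each arc. We refresh these values for all wires at the start of
the phase, and for any arc when it is reported. We perform steps until a
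certificate is returned. Whenever the mass of a closed block, evaluated at the
stored flow values, exceeds $\theta/2$, we open that block.

Fact~\ref{f:ds} requires polynomially bounded numbers, and a few regions may
violate this. Define the \emph{weight} of a region as
$\sum(|c_e|/\mu+e^{v_e/\sigma})$ over its non-wire arcs plus $\sum F_e$ over
its wires. The stored values give it within a constant factor. A region whose
weight exceeds $R^{\kappa'}$ at the start of a round is declared
\emph{heavy} for the rest of the stage; here $\kappa'$ is a large constant. We
open all its blocks. In this and every later round we minimize its share of
$\Psi$ directly, to additive error $\theta\beta/8$, by the ellipsoid
method~\cite{GLS}. We keep the old flow if it is better.

\head{Global Phase.}
Using Fact~\ref{f:static} on the planar graph $W$, compute
\[
V=\max\Bigl\{\sum_{\rm wires}F_e'\,d\chi(e)\ :\ |d\chi(e)|\le D_e
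\text{ for every wire}\Bigr\}.
\]
By duality, $V$ is the minimum of $\sum D_e|\zeta_e|$ over flows $\zeta$ in
$W$ that route the same demands as the vector $(F'_e)$. We obtain both an
optimal $\zeta$ and an optimal $\chi$. If $V\le N$, stop. Otherwise add
$\tau\chi$ to $\xi$, where $\tau=\sigma^2/t^2$, and start a new round.

\begin{lemma}\label{le:descent}
The algorithm stops after $O(t^8N)$ expected time. Throughout, the model has
at most $N$ arcs, $\Psi\le2N$, and every closed block has mass at most
$\theta$. At the end every region is stationary and $V\le N$.
\end{lemma}
\begin{proof}
Consider the execution as long as at most $\Gamma t^4$ blocks have been
opened. We show that this limit is never reached. In case (a) there is nothing
to open.

\smallskip\noindent\textsf{Openings.}
An opening adds $O(\rho)$ arcs, whose $P$-terms are nonpositive. It removes
$\rho^{O(1)}$ arcs, whose $P$-terms are at least $-O(\log R)$ each, and it
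adds at most $\delta'/\mu\le1$ to the linear terms. Thus it raises $\Psi$ by
$\rho^{O(1)}$, and it takes $\rho^{O(1)}$ time. Since
$\Gamma\rho^{O(1)}\le N$, the model keeps at most $N$ arcs, and all openings
together raise $\Psi$ by at most $N$.

Initially $\Psi\le N$, and we show below that nothing else raises $\Psi$.
Hence $\Psi\le2N$, and Lemma~\ref{le:bounds} applies. In particular, the total
decrease of $\Psi$ is $O(tN)$.

The stored mass of a block differs from its true mass by at most
$\mu\rho^{O(1)}\le\theta/8$, and a step changes a mass by $O(\mu\beta)$. So
masses stay below $\theta$, and Lemma~\ref{le:open} applies at each opening.

\smallskip\noindent\textsf{Local steps.}
We have $\gamma=R^{o(1)}\le t$. By stability, a step changes $\Psi$ by at most
$-q\beta+O(\beta^2)\le-q\beta/2$. Hence there are $O(t^6N)$ steps, each taking
$O(t^2)$ amortized time including refreshes. A certificate has
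$\gamma q\le\theta/4$, so by stability it implies that the region is
stationary.

A step satisfies $\sum c_e^+|\Delta_e|=O(\mu\beta)$. Over all steps these
quantities sum to $O(t^3N\mu)=O(t^2\Gamma)$. A block that is opened because of
its mass has gone from mass $0$ to mass at least $\theta/4$. So only
$O(t^3\Gamma)$ blocks are opened for this reason.

\smallskip\noindent\textsf{Global steps.}
A global step changes each load by at most $\tau D_e\le\sigma D_e$. By
Taylor's theorem and~\eqref{eq:lower}, it changes $\Psi$ by at most
\[
-\tau V+O\Bigl((\tau/\sigma)^2\sum_{\rm wires}F_e\Bigr)
\le-\tau N+O(\tau N/t)\le-\tau N/2 .
\]
There are therefore $O(t^3/\sigma^2)\le R^{1/4}$ rounds. Apart from local
steps, openings and heavy regions, a round takes
$(n/\sqrt R)\,t^{O(1)}\log^{O(1)}n\le nR^{-3/8}$ time. The total is at most
$N$.

\smallskip\noindent\textsf{Heavy regions.}
By~\eqref{eq:lower}, the total weight is always at most $nR$. So at most
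$nR^{2-\kappa'}$ regions ever become heavy. One use of the ellipsoid method
takes $R^{O(1)}$ time, with an exponent independent of $\kappa'$, because
$\log n\le R$. For large $\kappa'$, heavy regions cost at most $N$ time in
total and cause at most $\Gamma$ openings. Altogether, fewer than $\Gamma t^4$
blocks are opened.

A heavy region is stationary after its minimization. Otherwise a violating
circulation, scaled to $\|L\Delta\|_1=\beta$, would lower $\Psi$ by at least
$\theta\beta/4$.

Finally, consider a region that is not heavy at the start of a round. Its
share of $\Psi$ is $R^{O(1)}$, and during the round it rises only through
openings. The proof of~\eqref{eq:lower}, summed over this region, shows that
its weight stays $R^{O(1)}$. Thus all its gradients, lengths, inverse lengths
and operation counts are $R^{O(1)}$. Padding each instance of
Fact~\ref{f:ds} to $\min\{R,n\}^{1/4}$ edges makes these numbers polynomial in
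its size, and it adds $O(N)$ edges in total.
\end{proof}

\subsection{Optimality of the outcome}

It remains to turn the final state into a solution on $Q$.

\begin{lemma}\label{le:extract}
From the final state one can compute, in $O(n\log t+tN)$ expected time, a real
flow $y$ routing $b$ and a feasible real potential $\varphi$ with
$\gap(y,\varphi)=O(\theta\Gamma)$.
\end{lemma}
\begin{proof}
\textsf{Prices.}
For a function $p$ on nodes, write
$dp_e=p(\mathrm{head}(e))-p(\mathrm{tail}(e))$. In a stationary region, give
each arc the length $F_e'+\theta L_e$ and its reverse the length
$-F_e'+\theta L_e$. No cycle is negative, even after the lengths are rounded.
Shortest paths (Fact~\ref{f:static}, or Bellman--Ford in a heavy region) thus
give prices $p$ with
\begin{equation}\label{eq:price}
|dp_e-\mu F_e'|\le\theta\mu L_e .
\end{equation}

For a non-wire arc let $\pi_1=P'(l_e-f_e)$ and $\pi_2=P'(f_e-u_e)$. Then
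$F_e'=c_e/\mu-\pi_1+\pi_2$ and $\sqrt{F_e''}\le\pi_1+\pi_2$.
By~\eqref{eq:price} there is a cost $\hat c_e$ with
$|\hat c_e-c_e|\le\theta c_e^+$ such that $\bar c_e:=\hat c_e-dp_e$ lies in
$[-2\mu\pi_2,2\mu\pi_1]$. We have $zP'(-z)\le1$ for all $z$, and $l_e\le0$.
Therefore
\[
u_e\bar c_e^{\,-}+\bar c_ef_e
\le\bar c_e^{\,+}(f_e-l_e)+\bar c_e^{\,-}(u_e-f_e)\le2\mu .
\]
On wires write $\eta_e=dp_e$. Since $f$ is a circulation,
$\sum_edp_ef_e=0$. Summing the last inequality gives
\begin{equation}\label{eq:slack}
\sum_{\rm non\text{-}wire}\bigl(u_e\bar c_e^{\,-}+\hat c_ef_e\bigr)
\le2\mu N-\sum_{\rm wires}\eta_ef_e .
\end{equation}

\smallskip\noindent\textsf{Real circulations.}
Open all remaining closed blocks by Lemma~\ref{le:open}, and call the
resulting circulations $f'$. Let $T$ be their total true cost. The positive
part of the model cost is $O(\Gamma)$, so passing among $\hat c$, model costs
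and true costs changes the total by $O(\theta\Gamma)$. Hence
\begin{equation}\label{eq:T}
-O(\Gamma)\le T\le\sum\hat c_ef_e+O(\theta\Gamma).
\end{equation}
In each region, $f'$ comes from a potential $\psi_U$ on $Q_U$ with
$d\psi_U(a)\le(1+5\theta)s(a)+O(\delta')$ on the darts of $U$. In particular,
$|f_e|=O(D_e)$ on each wire, and so $|d\xi(e)|=O(D_e)$.

\smallskip\noindent\textsf{The wire term.}
By~\eqref{eq:price}, the Cauchy--Schwarz inequality and~\eqref{eq:lower},
\[
\sum_{\rm wires}D_e|\eta_e-\mu F_e'|
\le\frac\mu\sigma\sum_{\rm wires}\sqrt{F_e}
\le\frac\mu\sigma\sqrt{O(n/\sqrt R)\cdot O(tN)}\le\mu N .
\]
Let $\zeta$ be the optimal flow of the last global phase, and put
$\zeta'=\mu\zeta+\eta-\mu F'$. Then $\zeta'$ routes the same demands in $W$ as
$\eta$, and $\sum D_e|\zeta'_e|\le2\mu N$. Since $F_e'w_e\ge0$ and
$|w_e|\le D_e$,
\begin{equation}\label{eq:wire}
\sum\eta_ef_e=\sum\eta_ew_e+\sum\zeta'_e\,d\xi(e)\ge-O(\mu N).
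\end{equation}

\smallskip\noindent\textsf{The flow $y$.}
We extend $p$ into the cells that were compressed in the final state. Let $K$
be such a cell, with $k$ terminals and true distances $d$. Let $E_K$ be the sum
of $\bar c_e^{\,-}$ over its emulator arcs. A route from $i$ to $j$ has
$\hat c$-cost at most $(1+\theta)(1-\theta)d(i,j)\le d(i,j)$. Hence
$p(j)-p(i)\le d(i,j)+E_K$.

On the triangles of $K$ define $p'(x)=\min_i\{p(i)+d(i,x)\}$, where $i$ ranges
over the terminals. Give the unreachable triangles the largest of these
values. Elsewhere let $p'=p$. No real arc inside $K$ now has negative reduced
cost, and each terminal price has dropped by at most $E_K$. The real arcs
incident to the terminals have total capacity at most $12Ck\le r$, and $r$ is
the capacity of an emulator arc. Also, $\hat c_e$ is at most the true cost on
every real arc.

For a dart $a$ of a region $U$, let $y_U(a)$ be the value of $y_0$ assigned to
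it plus $p'(\text{right of }a)-p'(\text{left of }a)$. The true reduced cost of
$a^*$ is $-y_U(a)$, so the preceding observations give
\[
\sum_U\sum_as(a)\,y_U(a)^+\le\sum_{\rm non\text{-}wire}u_e\bar c_e^{\,-} .
\]
Differences of face prices form a circulation on $Q_U$. So the flows $y_U$,
together with $\eta$ on the wires, route $b$. Replace $\eta$ by $\zeta'$, and
send each $\zeta'_e$ along a shortest path in its region, using
Fact~\ref{f:mssp}. This gives a flow $y$ in $Q$ routing $b$. From
\eqref{eq:cost}, \eqref{eq:slack}, \eqref{eq:T}, \eqref{eq:wire} and
$\mu N=\theta\Gamma$ we obtain
\begin{equation}\label{eq:y}
\cost(y)\le\val(\varphi_0)-T+O(\theta\Gamma).
\end{equation}

\smallskip\noindent\textsf{The potential $\varphi$.}
On a hole $h$ of $U$ let $\chi_h=\psi_U-\xi$, shifted so that it vanishes at
one vertex of $h$. Its differences along wires are the loads, which are at most
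$\delta D_e$ in absolute value. So $\chi_h$ is $O(\delta\log R)$-Lipschitz with
respect to $d_U$, and $|\chi_h|=O(\delta\log R)\,|h|$.

Distinct holes are at distance at least the total boundary length. Hence the
functions $\chi_h$ together are $\delta'$-Lipschitz. Extend them to a
$\delta'$-Lipschitz function $\chi_U$ on $U$ by one run of Dijkstra's
algorithm.

The differences $d(\psi_U-\chi_U)$ equal $d\xi$ on both copies of every
skeleton edge, and they sum to zero around each triangle. They are therefore
the differences of a single potential $\psi$ on $Q$. It satisfies
$d\psi\le(1+5\theta)s+O(\delta')$ and
$\langle y_0,d\psi\rangle=-T\pm O(\delta'n)$. For a suitable
$\delta''=O(\delta')$, put
\[
\varphi=(1-\delta'')\Bigl(\varphi_0+\frac{\psi}{1+5\theta}\Bigr).
\]
This potential is feasible because all lengths are at least $1$. Using
$-T\le O(\Gamma)$ and $\delta'n\le\theta\Gamma$, we get
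$\val(\varphi)\ge\val(\varphi_0)-T-O(\theta\Gamma)$. Together
with~\eqref{eq:y}, this proves the lemma.
\end{proof}

\section{Bend-Minimization in $O(n\log n)$ Time}\label{se:main}

\begin{proof}[Proof of Lemma~\ref{le:stage}]
Lemmas~\ref{le:size}, \ref{le:descent} and~\ref{le:extract} give a real
solution $(y,\varphi)$ of gap $O(\Gamma/t)$ in $O(n\log t+t^8N)$ expected time.
This is the required time in both cases.

To round the solution, choose $\omega$ uniformly in $[0,1)$. The potential
$\lfloor\varphi+\omega\rfloor$ is feasible because the lengths are integers,
and its expected value is $\val(\varphi)$. The circulation $y-y_0$ consists of
the differences of a function $p$ on the triangles, which we find by a
traversal. Replace $p$ by $\lfloor p+\omega\rfloor$. Each $y(a)$ moves to an
adjacent integer and keeps its expectation. The cost of an edge is linear
between consecutive integers, so the expected cost is unchanged. Repeat the
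rounding until the gap is at most twice its expectation. By Markov's
inequality, $O(1)$ trials suffice in expectation.
\end{proof}

\begin{theorem}\label{th:flow}
A light instance can be solved by a Las Vegas algorithm in $O(n\log n)$
expected time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:stage}(a) with $t=(\log n)^{1/8}$. This takes $O(n\log n)$
time and, for large $n$, leaves a gap of at most $\varepsilon_1n$ with
$\varepsilon_1=(\log n)^{-1/9}$.

While $\varepsilon_in\ge1$, apply Lemma~\ref{le:stage}(b) with
$\Gamma=\varepsilon_in$, $t=\varepsilon_i^{-1/\kappa}$ and
$\alpha=1/(9\kappa)$. The new gap is $O(\varepsilon_in/t)$, which is at most
$\varepsilon_{i+1}n$ for $\varepsilon_{i+1}=\varepsilon_i^{1+1/(2\kappa)}$.

Stage $i$ takes $O(n\log(1/\varepsilon_i))$ expected time. The numbers
$\log(1/\varepsilon_i)$ grow geometrically, and the last one used is at most
$\log n$. So the total is $O(n\log n)$. At the end the gap is an integer less
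than $1$, and the flow is optimal.
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be an $n$-vertex plane 4-graph. A Las Vegas algorithm computes a
bend-minimum orthogonal drawing of $G$ in $O(n\log n)$ expected time.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{le:reduction} with Theorem~\ref{th:flow}. The optimum is
$O(n)$, since the instance is light. The drawing is therefore obtained from
the optimal flow in $O(n)$ further time.
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

Bend minimization for arbitrary plane 4-graphs, including the triconnected
graphs and partial 2-trees singled out in~\cite{DKLO}, can be solved within
one logarithmic factor of the optimal time. The linear-time question remains
open. Our constants are enormous, and the result is of theoretical interest
only. Two problems stand out.

\begin{itemize}
\item[--] \textbf{Problem 1.} Can the logarithmic factor be removed? In every
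stage after the first, the optimization takes $o(n)$ time. The rest is spent
moving between $Q$ and the model, mainly in Fact~\ref{f:mssp}. A natural next
step is to compute the boundary distances of an unweighted planar digraph of
size $m$, with $O(\sqrt m)$ boundary vertices, in $o(m\log m)$ time.
\item[--] \textbf{Problem 2.} Can the same bound be achieved
deterministically, and by an algorithm simple enough to implement?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BNW22} A.~Bernstein, D.~Nanongkai, C.~Wulff-Nilsen. Negative-weight
single-source shortest paths in near-linear time. FOCS 2022.
\bibitem{B03} F.~Brandenburg, D.~Eppstein, M.~T.~Goodrich, S.~Kobourov,
G.~Liotta, P.~Mutzel. Selected open problems in graph drawing. GD 2003.
\bibitem{CCE13} S.~Cabello, E.~W.~Chambers, J.~Erickson. Multiple-source
shortest paths in embedded graphs. SIAM J. Comput. 42, 2013.
\bibitem{C24} L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, M.~Probst Gutenberg.
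Almost-linear time algorithms for incremental graphs: cycle detection, SCCs,
$s$-$t$ shortest path, and minimum-cost flow. STOC 2024; arXiv:2311.18295.
\bibitem{C22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg,
S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time.
FOCS 2022.
\bibitem{CEV07} V.~Chepoi, B.~Estellon, Y.~Vax\`es. Covering planar graphs
with a fixed number of balls. Discrete Comput. Geom. 37, 2007.
\bibitem{CP95} M.~Chrobak, T.~H.~Payne. A linear-time algorithm for drawing a
planar graph on a grid. Inform. Process. Lett. 54, 1995.
\bibitem{CK12} S.~Cornelsen, A.~Karrenbauer. Accelerated bend minimization.
J. Graph Algorithms Appl. 16, 2012.
\bibitem{DKLO} W.~Didimo, M.~Kaufmann, G.~Liotta, G.~Ortali. Computing
bend-minimum orthogonal drawings of plane series-parallel graphs in linear
time. arXiv:2205.07500, 2022.
\bibitem{D22} S.~Dong, Y.~Gao, G.~Goranci, Y.~T.~Lee, R.~Peng, S.~Sachdeva,
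G.~Ye. Nested dissection meets IPMs: planar min-cost flow in nearly-linear
time. SODA 2022; arXiv:2205.01562.
\bibitem{DHV20} G.~Ducoffe, M.~Habib, L.~Viennot. Diameter computation on
$H$-minor free graphs and graphs of bounded (distance) VC-dimension.
SODA 2020.
\bibitem{F19} A.~Filtser. Steiner point removal with distortion $O(\log k)$
using the Relaxed-Voronoi algorithm. SIAM J. Comput. 48, 2019;
arXiv:1808.02800.
\bibitem{GT96} A.~Garg, R.~Tamassia. A new minimum cost flow algorithm with
applications to graph drawing. GD 1996.
\bibitem{GW01} B.~G\"artner, E.~Welzl. A simple sampling lemma: analysis and
applications in geometric optimization. Discrete Comput. Geom. 25, 2001.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KZ25} A.~Karczmarz, D.~W.~Zheng. Subquadratic algorithms in
minor-free digraphs: (weighted) distance oracles, decremental reachability,
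and more. arXiv:2410.12003.
\bibitem{K05} P.~N.~Klein. Multiple-source shortest paths in planar graphs.
SODA 2005.
\bibitem{KMS13} P.~N.~Klein, S.~Mozes, C.~Sommer. Structured recursive
separator decompositions for planar graphs in linear time. STOC 2013.
\bibitem{KMPS26} R.~Kyng, S.~Meierhans, M.~Probst Gutenberg, A.~Sulser. A
simpler and faster min-cost flow solver via min-ratio cycles from distance
oracles. arXiv:2609.23852, 2026.
\bibitem{LW24} H.~Le, C.~Wulff-Nilsen. VC set systems in minor-free (di)graphs
and applications. SODA 2024.
\bibitem{M10} A.~M\k{a}dry. Fast approximation algorithms for cut-based
problems in undirected graphs. FOCS 2010.
\bibitem{MN95} G.~L.~Miller, J.~Naor. Flow in planar graphs with multiple
sources and sinks. SIAM J. Comput. 24, 1995.
\bibitem{MW10} S.~Mozes, C.~Wulff-Nilsen. Shortest paths in planar graphs with
real lengths in $O(n\log^2n/\log\log n)$ time. ESA 2010.
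\bibitem{RN02} M.~S.~Rahman, T.~Nishizeki. Bend-minimum orthogonal drawings of
plane 3-graphs. WG 2002.
\bibitem{T87} R.~Tamassia. On embedding a graph in the grid with the minimum
number of bends. SIAM J. Comput. 16, 1987.
\bibitem{TW05} A.~Toselli, O.~Widlund. \emph{Domain Decomposition Methods:
Algorithms and Theory}. Springer, 2005.
\bibitem{T70} W.~T.~Tutte. Toward a theory of crossing numbers. J. Combin.
Theory 8, 1970.
\bibitem{X26} \emph{Two disjoint shortest paths in planar digraphs},
supplementary material, Theorem S1.1. arXiv:2612.09589, 2026.
\end{thebibliography}
\end{document}
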